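\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\renewcommand{\qedsymbol}{\emph{Q.E.D.}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\bC{{\mathbb C}}\def\bR{{\mathbb R}}\def\bZ{{\mathbb Z}}\def\bT{{\mathbb T}}
\def\cC{{\mathcal C}}\def\cO{{\mathcal O}}\def\cR{{\mathcal R}}\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}\def\cY{{\mathcal Y}}\def\cI{{\mathcal I}}
\def\fa{{\mathfrak a}}\def\fp{{\mathfrak p}}
\def\ri{{\mathrm i}}\def\hp{\hat p}\def\hq{\hat q}\def\bfe{{\mathbf e}}
\def\tr{\operatorname{tr}}\def\diag{\operatorname{diag}}
\def\wt{\operatorname{wt}}\def\Lie{\operatorname{Lie}}

\begin{document}

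\begin{center}
{\Large\bf Trigonometric Ruijsenaars duality with arbitrary spin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er and Klim\v c\'\i k derived the duality of the trigonometric Ruijsenaars-Schneider system by reducing the Heisenberg double of $U(n)$ at a minimal dressing orbit. Their theorem is extended here to systems with spin. For the Krichever-Zabrodin system with any number of spin states, the dual is found explicitly: it is a periodic Ruijsenaars chain whose positions fill a polyhedron of interlacing patterns. The duality map is determined on the whole phase space. It is a symplectomorphism away from multiple eigenvalues, where it collapses towers of odd-dimensional spheres. An analogous map, with a Berenstein-Zelevinsky polyhedron as the range of the action variables, is shown to exist for every compact connected Lie group and every value of the moment map.
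\end{abstract}

\section{Introduction}

The many-body systems of Ruijsenaars and Schneider \cite{RS} come in dual pairs, the particle positions of each member serving as action variables of the other. For the trigonometric system the duality map was constructed by Ruijsenaars \cite{R}. Feh\'er and Klim\v c\'\i k \cite{FK} then obtained it by reducing the Heisenberg double of $U(n)$ at a dressing orbit of minimal positive dimension. Their main result \cite[Theorems 3.3 and 3.4]{FK} has two parts. First, the reduced phase space is symplectomorphic to $\bC^{n-1}\times\bC^\times$, the toric manifold over the polyhedron
\be
\hp_j-\hp_{j+1}\ge\gamma,\qquad j=1,\dots,n-1, \label{FKpoly}
\ee
where $\gamma>0$ is the coupling constant. Second, in the corresponding action-angle variables the two Lax matrices of the double become $e^{2\hp}$ and the dual Ruijsenaars-Schneider Lax matrix, which has the form $\theta(\hp)e^{\ri\hq}$.

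Other reductions of the double produce particles with spin. Feh\'er \cite{F} treated arbitrary dressing orbits of compact simple groups. Fairon, Feh\'er and Marshall \cite{FFM} extended the double of $U(n)$ by $d$ spin vectors, and obtained the real trigonometric system of Krichever and Zabrodin \cite{KZ}. These works generalize the model of the reduced phase space in which the particles move on a circle. On the dual side, Feh\'er and Fairon \cite{FF} proved degenerate integrability on dense open subsets, with as many action variables as the rank of the group. For cotangent bundles, duality in this degenerate sense goes back to Reshetikhin \cite{Re}, and the singular strata are studied in \cite{CJRX}. As far as we know, a full set of action-angle variables with a known range, which is what \cite{FK} provides in the spinless case, has not been published for these families.

We solve this problem for both families. For the Krichever-Zabrodin system the solution is explicit. The dual system has $nd$ positions $\hp^a_j$, restricted only by
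\be
\hp^a_1\ge\hp^{a-1}_1\ge\hp^a_2\ge\hp^{a-1}_2\ge\dots\ge\hp^a_n\ge\hp^{a-1}_n,
\qquad \hp^{a+d}_j=\hp^a_j+\gamma\qquad(a\in\bZ), \label{inter}
\ee
and conjugate angles $\hq^a_j=\hq^{a+d}_j$. Its Lax matrix is $\hat L=\hat L^d\cdots\hat L^2\hat L^1$, where
\be
\hat L^a_{kj}=\frac{e^{\ri\hq^{a-1}_j}}{\sinh(\hp^a_k-\hp^{a-1}_j)}
\left|\frac{\prod_l\sinh(\hp^{a-1}_j-\hp^a_l)\,\sinh(\hp^a_k-\hp^{a-1}_l)}
{\prod_{l\ne j}\sinh(\hp^{a-1}_j-\hp^{a-1}_l)\prod_{l\ne k}\sinh(\hp^a_k-\hp^a_l)}\right|^{\frac12}.
\label{chain}
\ee
For $d=1$ one recovers (\ref{FKpoly}) and the dual Lax matrix of \cite{FK}. We determine every fibre of the duality map, and find that the map is bijective precisely when $n=1$ or $d=1$.

For the reduction of the double itself, we construct a duality map for \emph{every compact connected group and every moment map value}, with no assumption of genericity, integrality or smoothness. Here the range of the action variables is explicit, but the map and the dual Lax matrix are not given by closed formulae.

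Our methods have several sources. Interlacing spectra were used as action variables by Guillemin and Sternberg \cite{GS}, and the flows in Section 4 are analogues of the bending flows of \cite{KM}. Gelfand-Tsetlin bases were applied to the quantum spin Sutherland model in \cite{TU}. Products of matrices of the type (\ref{chain}) define the Ruijsenaars chain of Zabrodin and Zotov \cite{ZZ}, and one-site Lax operators also enter the Coulomb branch description of the spin equations of motion \cite{AH}. Towers of spheres are known from Gelfand-Tsetlin fibres \cite{CKO,CL}, and spherical fibres occur in compactified Ruijsenaars-Schneider systems \cite{FD}. The general construction combines the linearization of Poisson-Lie actions \cite{AMW}, degenerations of the kind introduced in \cite{Ca,AB,Ma}, and the gradient-Hamiltonian flow as developed in \cite{HK,HMM,HL}. Manon \cite{Ma} suggested that the polyhedra of \cite{BZ} should be moment images of integrable systems; for quotients of three flag varieties see also \cite{W}.

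Section 2 collects known material. The results are stated in Section 3, as Theorems 3.1 and 3.2 for the Krichever-Zabrodin system and Theorems 3.3 and 3.4 for general groups. They are proved in Sections 4 and 5, respectively. Section 6 contains a short discussion.

\section{Free systems on the Heisenberg double}

\subsection{The double and the quasi-adjoint action}

Let $G$ be a compact connected Lie group with maximal torus $T$, and put $\fp=\ri\Lie(G)$, $\fa=\ri\Lie(T)$. Let $D=G^\bC=BG$ be the Iwasawa decomposition, with $B=e^{\fa}N$. We use matrix notation, writing a fixed invariant scalar product on $\Lie(G)$ as $-\tr(XY)$. The pairing $\langle X,Y\rangle=\Im\tr(XY)$ identifies both $\Lie(B)$ and $\fp$ with $\Lie(G)^*$. Thus weights and roots lie in $\fa$, and $\fa_+$ denotes the closed dominant chamber. The sign $\sim$ means conjugacy under $G$.

Each $K\in D$ factorizes uniquely as $K=b_Lg_R^{-1}=g_Lb_R^{-1}$ with $b_{L,R}\in B$, $g_{L,R}\in G$. The symplectic form of the Heisenberg double is \cite{AM}
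\be
\omega_+=\tfrac12\Im\tr\bigl(db_Lb_L^{-1}\wedge dg_Lg_L^{-1}+db_Rb_R^{-1}\wedge dg_Rg_R^{-1}\bigr). \label{om}
\ee
Our convention for Hamiltonian vector fields is $dh=\omega(\cdot,V_h)$. A Poisson-Lie moment map $\Psi:M\to B$ satisfies $\omega(\cdot,X_M)=\langle d\Psi\,\Psi^{-1},X\rangle$. It is equivariant for the dressing action, defined by $\eta b=\mathrm{Dress}_\eta(b)\,\eta^b$ with $\eta,\eta^b\in G$. On a product $M_1\times M_2$, the map $\Psi_1\Psi_2$ is the moment map of the action
\be
\eta\cdot(x_1,x_2)=(\eta\cdot x_1,\ \eta^{\Psi_1(x_1)}\cdot x_2); \label{twist}
\ee
see \cite[Section 2]{AMW}. On $D$, the maps $b_L$ and $b_R$ generate $K\mapsto\eta K$ and $K\mapsto K\eta^{-1}$, and $\Lambda=b_Lb_R$ generates the quasi-adjoint action $K\mapsto\eta K(\eta^{b_L})^{-1}$. The two families of free Hamiltonians of \cite{FK} are the conjugation invariants of the Lax matrices
\be
L=b_Rb_R^\dagger\qquad\hbox{and}\qquad g=g_R .
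\ee
Every dressing orbit contains a unique $e^{-\nu}$ with $\nu\in\fa_+$. Since the characters of $D$ equal $1$ on $\Lambda(K)$, only those $\nu$ that lie in the span of the roots can occur. We assume this from now on and put
\be
P_\nu=\Lambda^{-1}(e^{-\nu})/G_\nu .
\ee
In general this is a stratified symplectic space \cite{SL,AMW}.

\subsection{The extension by spin vectors}

The following facts are taken from \cite[Sections 2 and 3]{FFM}. Let $G=U(n)$. There is a symplectic form on $\bC^n$, vanishing on $\bR^n$, for which the linear action has a Poisson-Lie moment map $\mathbf b$ with $\mathbf b(w)\mathbf b(w)^\dagger=1+ww^\dagger$. On $D\times(\bC^n)^d$ put $B_a=b_R\mathbf b(w^1)\cdots\mathbf b(w^a)$ and $v_a=B_{a-1}w^a$. The reduction at $b_LB_d=e^\gamma 1$, $\gamma>0$, is a connected real-analytic symplectic manifold $P_{n,d}$ of dimension $2nd$. It is the set of solutions $(g,L,v_1,\dots,v_d)$, with $g$ unitary and $L$ positive, of
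\be
e^{2\gamma}g^{-1}Lg=L+v_1v_1^\dagger+\dots+v_dv_d^\dagger, \label{con}
\ee
modulo the gauge transformations $(g,L,v_a)\mapsto(\eta g\eta^{-1},\eta L\eta^{-1},\eta v_a)$. The eigenvalues of $g$ are the particle positions, and a multiple of $\tr L$ generates the Krichever-Zabrodin equations. The case $d=1$ is the reduction of \cite{FK}, whose coupling is then $x=-2\gamma$.

\subsection{Toric spaces}

Let $\bT$ be a torus, and let $\Delta$ be a closed convex polyhedron with rational facet normals and non-empty interior $\Delta^\circ$, in an affine space modelled on $\Lie(\bT)^*$. The \emph{toric space} $\cT(\Delta)$ is obtained from $\Delta\times\bT$ by dividing the fibre over each point by the subtorus whose Lie algebra annihilates the directions of the smallest face through that point. It is a locally compact Hausdorff space, and it contains $\Delta^\circ\times\bT$, with its canonical symplectic form, as a dense open subset.

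A point of $\Delta$ is \emph{unimodular} if the primitive normals of the facets through it are part of a lattice basis. Over such points $\cT(\Delta)$ is a symplectic manifold: one replaces each canonical pair $(\ell,\vartheta)$ for which $\ell\ge0$ defines one of these facets by $z=\sqrt\ell\,e^{\ri\vartheta}$. For (\ref{FKpoly}) this gives the manifold $\bC^{n-1}\times\bC^\times$ of \cite[Definition 3.2]{FK}.

\section{Reduction of the free systems}

We begin with $P_{n,d}$. Given a solution of (\ref{con}), define $v_a$ and $L_a$ for all $a\in\bZ$ by
\be
v_{a+d}=e^\gamma g^{-1}v_a,\qquad L_0=L,\qquad L_a=L_{a-1}+v_av_a^\dagger .
\ee
Then $L_{a+d}=e^{2\gamma}g^{-1}L_ag$.

\begin{definition}
Let $e^{2\hp^a_1}\ge\dots\ge e^{2\hp^a_n}$ be the eigenvalues of $L_a$. By interlacing, the pattern $\hp$ with rows $\hp^a$ lies in the polyhedron $\Delta_{n,d}\subset\bR^{nd}$ given by (\ref{inter}). Call a pattern regular if no row has two equal entries. On the set $P^0_{n,d}$ where $\hp\in\Delta^\circ_{n,d}$, let $\pi^a_j$ be the spectral projections of $L_a$ and put
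\be
\hq^a_j=\arg\bigl(v_{a+1}^\dagger\pi^a_jv_a\bigr). \label{angle}
\ee
\end{definition}

\begin{theorem}\label{T1}
Let $n,d\ge1$ and $\gamma>0$.
\begin{enumerate}
\item $P^0_{n,d}$ is open and dense, and $(\hp,\hq)$ is a symplectomorphism from it onto $\Delta^\circ_{n,d}\times U(1)^{nd}$ with the form $\sum_{a=0}^{d-1}\sum_{j=1}^nd\hp^a_j\wedge d\hq^a_j$.
\item This map extends to a continuous proper surjection $\cR:P_{n,d}\to\cT(\Delta_{n,d})$, which is a symplectomorphism over the set of regular patterns.
\item Every fibre of $\cR$ over a pattern $\hp$ is an iterated sphere bundle. There is one sphere $S^{2w-1}$ for each $a\in\{0,\dots,d-1\}$ and each number that occurs $w\ge2$ times in the row $\hp^a$ and $w-1$ times in the row $\hp^{a+1}$. The map $\cR$ is bijective if and only if $n=1$ or $d=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
On $P^0_{n,d}$ one has $L\sim e^{2\hp^0}$ and $g\sim\hat L^d\cdots\hat L^1$, with the factors (\ref{chain}). On $P_{n,d}$, the range of $\hp^0$ is exactly
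\be
\hp^0_1\ge\dots\ge\hp^0_n,\qquad \hp^0_j-\hp^0_{j+d}\ge\gamma\quad(1\le j\le n-d). \label{excl}
\ee
\end{theorem}

For $d=1$ every pattern is regular, so these statements reduce to \cite[Theorems 3.3 and 3.4]{FK}.

We turn to $P_\nu$ for arbitrary $G$. Fix a reduced word $(i_1,\dots,i_m)$ for the longest element of the Weyl group. The string polytope $\mathrm{St}(\kappa)\subset\bR^m$ of $\kappa\in\fa_+$ consists of the points $t$ of the string cone that satisfy
$t_k+\sum_{l>k}\alpha^\vee_{i_k}(\alpha_{i_l})t_l\le\alpha^\vee_{i_k}(\kappa)$ for all $k$. By the theorem of Berenstein and Zelevinsky \cite[Theorem 2.3]{BZ}, the irreducible summands of $V_\lambda\otimes V_\kappa$ are labelled by the integer points $t$ with
\be
t\in\mathrm{St}(\kappa),\qquad\alpha_i^\vee(\lambda)\ge\varepsilon_i(t)\quad\hbox{for all simple roots }\alpha_i, \label{BZ}
\ee
and the summand labelled by $t$ has highest weight $\mu=\lambda+\kappa-\sum_kt_k\alpha_{i_k}$. The string cone is the rational polyhedral cone given by condition (1) of that theorem, and $\varepsilon_i$ is the maximum of the finitely many linear forms given by condition (3).

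\begin{definition}
Let $\Pi_\nu=\{t\in\mathrm{St}(\nu)\mid\sum_kt_k\alpha_{i_k}=\nu\}$ and
\be
\Delta_\nu=\{(\hp,t)\in\fa_+\times\Pi_\nu\mid\alpha_i^\vee(\hp)\ge\varepsilon_i(t)\hbox{ for all }i\}.
\ee
The associated torus is $\bT_\nu=T\times\bT_\Pi$, with points $(e^{\ri\hq},\varphi)$, where the characters of $\bT_\Pi$ are the integer vectors parallel to $\Pi_\nu$.

Let $\sigma$ be the relatively open face containing $\nu$ of the dominant chamber in the span of the roots. Let $\cC$ be the cone of all $(\lambda,\kappa,t)\in\fa_+\times\bar\sigma\times\bR^m$ satisfying (\ref{BZ}). Its lattice points are those for which $\lambda$ is a weight of $G$, $\kappa$ is in the root lattice and $t\in\bZ^m$. We identify $\Delta_\nu$ with the slice $\kappa=\nu$, $\mu=\lambda=\hp$ of $\cC$. A point of $\Delta_\nu$ is called regular if $\hp$ lies in the open chamber and the primitive normals of the facets of $\cC$ through the point restrict to part of a basis of the cocharacter lattice of $\bT_\nu$.
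\end{definition}

\begin{theorem}\label{T3}
For every compact connected $G$ and every $\nu\in\fa_+$ in the span of the roots, there is a continuous proper surjection $\cR:P_\nu\to\cT(\Delta_\nu)$ with connected fibres. It is a symplectomorphism over the set of regular points, which contains $\Delta_\nu^\circ$. The set $P^0_\nu=\cR^{-1}(\Delta^\circ_\nu\times\bT_\nu)$ is open and dense in $P_\nu$.
\end{theorem}

\begin{theorem}\label{T4}
The map $\cR$ can be chosen so that $L\sim e^{2\hp}$ on the whole of $P_\nu$, and
\be
g\sim\theta(\hp,t,\varphi)\,e^{\ri\hq}\quad\hbox{on }P^0_\nu,
\ee
where $\theta:\Delta_\nu^\circ\times\bT_\Pi\to G$ is smooth and satisfies $e^{-\hp}\theta e^{\hp}\in Ge^{-\nu}G$.
\end{theorem}

\begin{remark}
Let $G=U(n)$ and $\nu=\gamma(n-1,-1,\dots,-1)$. Write $\kappa=k(n-1,-1,\dots,-1)$. By Pieri's rule, $\cC$ is the cone $\mu_1+k\ge\lambda_1\ge\mu_2+k\ge\dots\ge\lambda_n$ with $\sum\mu_j=\sum\lambda_j$. Hence $\Delta_\nu$ is (\ref{FKpoly}) and all its points are regular. The same holds for the opposite orbit. So Theorem \ref{T3} also contains the global symplectomorphism of \cite{FK}.
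\end{remark}

\begin{remark}
For $G=U(3)$, $\nu=(\nu_1,\nu_2,\nu_3)$ and the word $(1,2,1)$, the polyhedron $\Delta_\nu$ is
\[
|\nu_2|\le t_1\le\min(\nu_1,-\nu_3),\qquad\hp_1-\hp_2\ge t_1,\qquad\hp_2-\hp_3\ge\max(\nu_1,-\nu_3)-t_1 .
\]
This example shows that $\cR$ cannot be made bijective in general. Take $\nu=(1,0,-1)$ and $\hp=(2,0,0)$. This level of $\hp$ in $\cT(\Delta_\nu)$ is a $2$-torus. In $P_\nu$ it is the set $\{g\mid e^{-\hp}ge^{\hp}\in Ge^{-\nu}G\}$ modulo conjugation by $U(1)\times U(2)$. That set is the $8$-dimensional hypersurface $1-|g_{11}|^2=\sinh^21/\sinh^22$, and the centre acts trivially, so the quotient has dimension at least $4$.
\end{remark}

In both families, then, the invariants of $L$ are functions of the dual positions, and the invariants of the dual Lax matrix are functions of the original positions. This is the defining property of Ruijsenaars duality.

\section{Proofs of Theorems 3.1 and 3.2}

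We start from classical facts about rank one perturbations.

\begin{lemma}\label{rank1}
Let $X=\diag(x_1,\dots,x_n)$ be real.

(a) For $u\in\bC^n$, the spectrum $y$ of $X+uu^\dagger$ determines $u$ up to the centralizer of $X$ in $U(n)$. The stabilizer of $(X,u)$ is $\prod_cU(N_c)$, where $N_c=\ker(X-c)\cap u^\perp$, and $\dim N_c$ is the smaller of the multiplicities of $c$ in $x$ and in $y$.

(b) Given $y_1>x_1>\dots>y_n>x_n$, put
\be
u_j=\left|\frac{\prod_l(x_j-y_l)}{\prod_{l\ne j}(x_j-x_l)}\right|^{\frac12},\qquad
u'_k=\left|\frac{\prod_l(y_k-x_l)}{\prod_{l\ne k}(y_k-y_l)}\right|^{\frac12},\qquad
\theta_{jk}=\frac{u_ju'_k}{y_k-x_j}. \label{theta}
\ee
Then $\theta$ is orthogonal, $X+uu^T=\theta\diag(y)\theta^T$ and $\theta^Tu=u'$.
\end{lemma}

\begin{proof}
The matrix $X+uu^\dagger$ has spectrum $y$ if and only if
\be
\prod_k\frac{z-y_k}{z-x_k}=1-\sum_j\frac{|u_j|^2}{z-x_j}. \label{res}
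\ee
The residues give the norms of the components of $u$ in the eigenspaces of $X$. The component in $\ker(X-c)$ is non-zero exactly when $c$ is a pole, that is, when the multiplicity of $c$ drops by one from $x$ to $y$. This proves (a).

In (b), (\ref{res}) holds by partial fractions. At $z=y_k$ it says that $f=(y_k-X)^{-1}u$ satisfies $u^Tf=1$, so $f$ is an eigenvector of $X+uu^T$ with eigenvalue $y_k$. The derivative of (\ref{res}) at $y_k$ gives $|f|=1/u'_k$.
\end{proof}

Fix a solution of (\ref{con}). Let $U_a<U(n)$ be the centralizer of $L_a$, and let $U'_a\subset U_{a-1}\cap U_a$ be the stabilizer of $(L_{a-1},v_a)$. For $h_a\in U_a$ with $h_{a+d}=g^{-1}h_ag$, define the \emph{bending} of the solution by
\be
L\mapsto L,\qquad v_a\mapsto h_0\cdots h_{a-1}v_a,\qquad g^{-1}\mapsto h_0\cdots h_{d-1}g^{-1}. \label{bend}
\ee
By induction, $L_{a-1}$ and $L_a$ are both conjugated by $h_0\cdots h_{a-1}$. So the result is a solution with the same pattern, and the formula for $v_a$ holds for all $a\ge1$.

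\begin{lemma}\label{level}
Every point of $P_{n,d}$ with the same pattern as the given solution arises by bending. Two sequences $h,h'$ give the same point if and only if $h'_a=m_a^{-1}h_am_{a+1}$ for some $m_a\in U'_a$ with $m_{a+d}=g^{-1}m_ag$.
\end{lemma}

\begin{proof}
After a gauge transformation, a second solution $(\tilde g,\tilde L,\tilde v)$ has $\tilde L=L$. Lemma \ref{rank1}(a) yields successively $h_0,\dots,h_{d-1}$ with $\tilde v_a=h_0\cdots h_{a-1}v_a$ for $1\le a\le d$. By (\ref{con}), $\tilde g^{-1}=h_0\cdots h_{d-1}g^{-1}\eta$ with $\eta\in U_0$. The gauge transformation by $\eta$ removes the last factor and replaces $h_0$ by $\eta h_0$.

Suppose that the gauge transformation $m_0\in U_0$ carries the bending by $h'$ to the bending by $h$. Then $m_a=(h_0\cdots h_{a-1})^{-1}m_0h'_0\cdots h'_{a-1}$ fixes $L_{a-1}$ and $v_a$, and $h'_a=m_a^{-1}h_am_{a+1}$. Comparing the two values of $g^{-1}$ gives $m_d=g^{-1}m_0g$. The converse follows by substitution.
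\end{proof}

For $\hp\in\Delta^\circ_{n,d}$, let $u^a$, $u'^a$, $\theta^a$ be given by (\ref{theta}) with $x_j=e^{2\hp^{a-1}_j}$ and $y_k=e^{2\hp^a_k}$. We view rows as diagonal matrices, and put $k_0=1$, $k_a=k_{a-1}e^{-\ri\hq^{a-1}}\theta^a$. Let $\hat\cI(\hp,\hq)\in P_{n,d}$ be the point represented by
\be
L=e^{2\hp^0},\qquad v_a=k_{a-1}e^{-\ri\hq^{a-1}}u^a,\qquad g=k_d^{-1}. \label{section}
\ee
Lemma \ref{rank1}(b) gives $L_a=k_ae^{2\hp^a}k_a^{-1}$, so this is indeed a solution of (\ref{con}).

\begin{lemma}\label{open}
The map $\hat\cI$ is a symplectomorphism from $\Delta^\circ_{n,d}\times U(1)^{nd}$ onto $P^0_{n,d}$, and its inverse is given by Definition 3.1.
\end{lemma}

\begin{proof}
The solution (\ref{section}) is obtained from the one with $\hq=0$ by bending with $h_a=\sum_je^{-\ri\hq^a_j}\pi^a_j$. These $h_a$ exhaust $U_a$, and the groups $U'_a$ are trivial. So $\hat\cI$ is a smooth bijection onto $P^0_{n,d}$ by Lemma \ref{level}. Formula (\ref{angle}) follows from $k_a^{-1}v_a=u'^a$ and $k_a^{-1}v_{a+1}=e^{-\ri\hq^a}u^{a+1}$.

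Let $0\le a<d$. By (\ref{twist}), $B_a$ is the moment map of the action
\[
(g,L,v_1,\dots,v_a)\mapsto(\eta g,\eta L\eta^{-1},\eta v_1,\dots,\eta v_a),\qquad w^{a+1},\dots,w^d\hbox{ fixed},
\]
on the unreduced space. Since $L_a=B_aB_a^\dagger$, first order perturbation theory gives $d\hp^a_j=\langle dB_aB_a^{-1},\ri\pi^a_j\rangle$. Hence the time $s$ flow of $\hp^a_j$ is this action with $\eta=\exp(\ri s\pi^a_j)$. It fixes $B_a$, and therefore also $v_{a+1},\dots,v_d$. After the gauge transformation by $\eta^{-1}$ it becomes the bending with $h_a=\eta^{-1}$, which is the shift $\hq^a_j\mapsto\hq^a_j+s$.

It follows that the pull-back of the reduced form differs from $\sum d\hp^a_j\wedge d\hq^a_j$ by a closed form annihilated by all $\partial/\partial\hq^a_j$. Such a form is pulled back from $\Delta^\circ_{n,d}$, so it suffices to evaluate it on $\hq=0$. There $K$ and all $w^a$ are real, and both (\ref{om}) and the forms on $\bC^n$ vanish. Thus $\hat\cI$ is symplectic, and hence a diffeomorphism.
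\end{proof}

Next we examine the boundary. Join two positions $(a,j)\in\bZ\times\{1,\dots,n\}$ by an edge if they are neighbours in a chain of inequalities (\ref{inter}). Call the edge \emph{tight} for $\hp$ if equality holds. A \emph{plateau} of $\hp$ is a connected component of the graph formed by all positions and the tight edges. Equivalently, it consists of all occurrences of one value $c$ in a maximal run of consecutive rows containing $c$. Since $\gamma>0$, a plateau is finite and disjoint from its translates by the period $d$. By definition, $(\hp,\hq)$ and $(\hp,\hq')$ give the same point of $\cT(\Delta_{n,d})$ exactly when $\hq$ and $\hq'$ have the same sum, modulo $2\pi$, over each plateau.

\begin{lemma}\label{plateau}
Let $\Pi$ be a plateau of $\hp_*\in\Delta_{n,d}$ with value $c$, occupying the rows $a_0<a<a_1$, where $a_0\ge0$. Then $\exp(\ri\sum_\Pi\hq^a_j)$ extends smoothly from $P^0_{n,d}$ to a neighbourhood of the level set $\hp=\hp_*$. On this level set, bending multiplies the extension by
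$\prod_{a_0<a<a_1}\det\bigl(h_a|\ker(L_a-e^{2c})\bigr)^{-1}$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so that $c$ is the only value in $[c-\epsilon,c+\epsilon]$ taken in the rows $a_0,\dots,a_1$ of $\hp_*$. Choose a convex neighbourhood $\mathcal U$ of $\hp_*$ on which no entry of these rows equals $c\pm\epsilon$. Consider a solution with pattern in $\mathcal U$. For $z=e^{2(c\pm\epsilon)}$, let $E_a$ be the sum of the eigenspaces of $L_a$ with eigenvalues greater than $z$.

Let $a_0<a\le a_1$, and put $A=L_{a-1}-z$ and $s=v_a^\dagger A^{-1}v_a$. By interlacing and $\det(L_a-z)=(1+s)\det A$, the difference $\dim E_a-\dim E_{a-1}$ is $0$ if $1+s>0$ and $1$ if $1+s<0$. For $f\in E_{a-1}$, $\zeta\in\bC$ and $f'=f+\zeta A^{-1}v_a$ we have
\[
f'^\dagger(L_a-z)f'=f^\dagger Af+|v_a^\dagger f+\zeta(1+s)|^2-|\zeta|^2(1+s).
\]
A vector on which this form is positive has non-zero projection onto $E_a$. So the orthogonal projection of $f$, respectively of $f'$, defines an isomorphism $E_{a-1}\to E_a$ in the first case and $E_{a-1}\oplus\bC\to E_a$ in the second. Taking top exterior powers and composing, we get isomorphisms $J_\pm:\det E_{a_0}\to\det E_{a_1}$. The end spaces do not depend on the sign. Hence $f_\Pi=J_-/J_+$ is a smooth, nowhere vanishing, gauge invariant function.

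Bending conjugates the $a$-th step by $h_0\cdots h_{a-1}$. This inserts the factors $\det(h_a|E_a)^{-1}$, $a_0<a<a_1$, into $J_\pm$, while the changes at the two ends cancel in the ratio. So $f_\Pi$ transforms as stated. For $\hp\in\mathcal U\cap\Delta^\circ_{n,d}$ the same computation gives
$f_\Pi(\hp,\hq)=\exp(\ri\sum_\Pi\hq^a_j)f_\Pi(\hp,0)$. Here $f_\Pi(\hp,0)$ is real and non-zero on a connected set, so its sign is constant. Thus $\pm f_\Pi/|f_\Pi|$ is the required extension.
\end{proof}

\begin{lemma}\label{smooth}
Regular patterns are unimodular points of $\Delta_{n,d}$, and $\hat\cI$ extends smoothly to the part of $\cT(\Delta_{n,d})$ over them.
\end{lemma}

\begin{proof}
A plateau of a regular pattern has one entry in each of its rows. So the tight edges, taken modulo the period, form a forest, and their normals are part of a lattice basis.

We use Delzant's presentation of the toric manifold. Attach complex variables to the edges, subject to
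\[
|\xi^a_j|^2=\hp^a_j-\hp^{a-1}_j\quad(1\le j\le n),\qquad|\eta^a_j|^2=\hp^{a-1}_j-\hp^a_{j+1}\quad(1\le j<n),
\]
and put $\eta^a_0=\eta^a_n=1$. Over the regular patterns, the tuples $(\hp,\hq,\xi,\eta)$ form a principal bundle over $\cT(\Delta_{n,d})$ with one circle for each edge. That circle multiplies the edge variable by $e^{\ri s}$, adds $s$ to the angle at the smaller entry and subtracts $s$ from the angle at the larger one.

For a regular pattern, $y_k-x_j$ can vanish only if $k\in\{j,j+1\}$. Hence in (\ref{theta}) we have $u_j=|\xi_j\eta_j|\rho_j$ and $u'_k=|\xi_k\eta_{k-1}|\rho'_k$, with $\rho_j,\rho'_k$ smooth and positive. Replace these by $u_j=\xi_j\bar\eta_j\rho_j$ and $u'_k=\bar\xi_k\eta_{k-1}\rho'_k$. Then $\theta_{jk}=u_ju'_k/(y_k-x_j)$ is smooth, because the denominator cancels against $|\xi_j|^2$ for $k=j$ and against $|\eta_j|^2$ for $k=j+1$. Under the circle actions, the phases acquired by $u^a_j$ and $u'^a_k$ compensate those acquired by $e^{-\ri\hq^{a-1}_j}$ and $e^{-\ri\hq^a_k}$. So (\ref{section}) changes at most by a diagonal gauge transformation. It therefore descends to a smooth map, which agrees with $\hat\cI$ over $\Delta^\circ_{n,d}$, as one sees by taking $\xi,\eta>0$.
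\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The complement of $P^0_{n,d}$ is the zero set of the product of the resultants of the characteristic polynomials of $L_{a-1}$ and $L_a$, $1\le a\le d$. This analytic function on a connected manifold is not identically zero, so $P^0_{n,d}$ is open and dense. With Lemma \ref{open} this proves the first claim.

By Lemma \ref{plateau}, the map $(\hp,\hq)$ has a limit in $\cT(\Delta_{n,d})$ at every point of $P_{n,d}$. It therefore has a continuous extension $\cR$. A bound on $\hp$ bounds $L^{\pm1}$ and $v_1,\dots,v_d$, so $\cR$ is proper. Its image is closed and dense, so it is surjective.

By Lemmas \ref{rank1}(a) and \ref{level}, a level set of $\hp$ is a product over the plateaus modulo the period. Consider a plateau with $w_1,\dots,w_l$ entries in its successive rows, and put $w_{l+1}=0$. Then $w_1=w_l=1$ and $|w_{i+1}-w_i|\le1$. Its factor is $F_l$, where
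\[
F_r=\prod_{i=1}^rU(w_i)\Big/\prod_{i=1}^rU(\min(w_i,w_{i+1})).
\]
Here the $i$-th group in the denominator acts on $U(w_i)$ from the right and, if $i<r$, on $U(w_{i+1})$ from the left. Induction on $i$ shows that the action is free. Forgetting the last factor makes $F_r$ a bundle over $F_{r-1}$, where $F_0$ is a point. The fibre is $U(w_r)/U(w_r-1)=S^{2w_r-1}$ if $w_{r+1}<w_r$, and a point otherwise. By Lemma \ref{plateau}, fixing the value of $\cR$ amounts to fixing the product of the determinants of the $l$ factors. This determines the last factor, which lies in $U(1)$, and leaves $F_{l-1}$. The description of the fibres follows.

In particular, a fibre of $\cR$ is a point exactly when the pattern is regular. The extension in Lemma \ref{smooth} is symplectic and a right inverse of $\cR$, both by continuity. It is thus a diffeomorphism inverse to $\cR$, which completes the second claim. Finally, all patterns are regular if $n=1$ or $d=1$. If $n,d\ge2$, then (\ref{excl}), proved next, allows $\hp^0_1=\hp^0_2$.
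\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (\ref{section}), $g=(\theta^d)^Te^{\ri\hq^{d-1}}\cdots(\theta^1)^Te^{\ri\hq^0}$. When $e^{2r}-e^{2s}=2e^{r+s}\sinh(r-s)$ is inserted into (\ref{theta}), all exponential prefactors cancel in $\theta_{jk}$, and $(\theta^a)^Te^{\ri\hq^{a-1}}$ becomes (\ref{chain}).

The inequalities (\ref{inter}) imply $\hp^0_j\ge\hp^d_{j+d}=\hp^0_{j+d}+\gamma$. Conversely, given (\ref{excl}), set $\hp^0_j=+\infty$ for $j\le0$ and $\hp^a_j=\min(\hp^0_{j-a},\hp^0_j+\gamma)$ for $0\le a\le d$. This defines a point of $\Delta_{n,d}$, which is attained since $\cR$ is surjective.
\end{proof}

\section{Proofs of Theorems 3.3 and 3.4}

We shall realize $P_\nu$ as an ordinary symplectic quotient of an affine variety, and then degenerate that variety. Write $\cO\subset\fp$ for the coadjoint orbit of $\nu$.

\subsection{Linearization}

The first lemma adapts \cite[Lemma 3.3]{AMW} to non-compact manifolds.

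\begin{lemma}\label{moser}
Let $(\omega_s,\Phi_s)$, $0\le s\le1$, be a smooth family of Hamiltonian actions of a compact connected group on a connected manifold $M$. Assume that $\omega_s=\omega_0+da_s$ with $a_s$ smooth in $s$, and that $\Phi$ is proper on $[0,1]\times M$. Then the two ends are equivariantly symplectomorphic, and their moment maps correspond up to a central constant.
\end{lemma}

\begin{proof}
Average the closed form $\omega_0+da$ on $[0,1]\times M$ over the group. The result $\tilde\omega$ still restricts to $\omega_s$ on each slice. For a generating vector field $X$, the closed form $\tilde\omega(\cdot,X)-d\Phi^X$ vanishes on the slices, so it equals $c^X(s)ds$. The invariant vector field $V\in\ker\tilde\omega$ with $ds(V)=1$ therefore satisfies $V\Phi=-c(s)$. By properness its flow exists from $s=0$ to $s=1$ and back, and it gives the required map.
\end{proof}

Define the equivariant diffeomorphism $\bfe:\fp\to B$ by $\bfe(\xi)\bfe(\xi)^\dagger=e^{2\xi}$. Alekseev's linearization theorem \cite[Theorem 3.2]{AMW} provides a one-form $\beta$ on $\fp$ with the following property. If an action on a symplectic manifold $(M,\Omega)$ has the Poisson-Lie moment map $\bfe\circ\Phi$, then $\Omega-d\Phi^*\beta$ is symplectic and the same action has the ordinary moment map $\Phi$. Dressing orbits are turned into coadjoint orbits. The formula for $\beta$ in \cite[Section 3.1]{AMW} shows that its pull-back to $\fa$ is zero.

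We apply this to the group $G\times G$ acting on
\be
M=D\times\bfe(\cO)\ni(K,b),\qquad(\Psi_1,\Psi_2)=(b_L,\,b_Rb).
\ee
We write $T^*G=G\times\fp\ni(k,\xi)$, with the form $d\langle\xi,dk\,k^{-1}\rangle$.

\begin{lemma}\label{lin}
The linearization of $M$ is isomorphic, as a Hamiltonian $G\times G$-manifold, to $T^*G\times\cO\ni(k,\xi,\eta)$ with the moment map $(\xi,\eta-k^{-1}\xi k)$.
\end{lemma}

\begin{proof}
For $0<s\le1$, parametrize $D\times\bfe(s\cO)$ by $K=e^{s\xi}k$, $b=\bfe(s\eta)$. Linearize, and divide the form and the moment map by $s$. On $G\times\fp\times\cO$ this gives
\begin{align*}
\Phi_s&=\Bigl(\xi,\ s^{-1}\bfe^{-1}\bigl(\bfe(-sk^{-1}\xi k)\,\bfe(s\eta)\bigr)\Bigr),\\
\omega_s&=s^{-1}K^*\omega_++\omega_\cO+s^{-1}d\bigl((s\eta)^*\beta-(s\Phi_s)^*(\beta\oplus\beta)\bigr).
\end{align*}
Each expression divided by $s$ is smooth and vanishes at $s=0$, so the family extends smoothly to $s=0$. There $\Phi_0=(\xi,\eta-k^{-1}\xi k)$, and the terms with $d\beta$ disappear, being $O(s)$. By (\ref{om}), the first term of $\omega_s$ tends to
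\[
\tfrac12\Im\tr\bigl(d\xi\wedge dk\,k^{-1}+d(k^{-1}\xi k)\wedge k^{-1}dk\bigr)=d\langle\xi,dk\,k^{-1}\rangle .
\]
The form $s^{-1}K^*\omega_+$ pulls back to zero on $\xi=0$, so the radial homotopy in $\xi$ gives primitives that are smooth in $s$. Properness is clear from the first component of $\Phi_s$. Thus Lemma \ref{moser} applies. For every $s$ the two components of $\Phi_s$ have opposite central parts, so the central constant has the form $(c,-c)$. It is removed by a central translation of $\xi$, which is an equivariant symplectomorphism.
\end{proof}

\begin{lemma}\label{slice}
Let $\Phi=(\Phi_1,\Phi_2)$ be the linearized moment map of $M$, and let $\cS_M$ be the set where $\Phi=(-\hp,\hp)$ for some $\hp\in\fa_+$. Both $P_\nu$ and the ordinary reduction $\{\Phi_1+\Phi_2=0\}/G$ are the quotient of $\cS_M$ by the diagonal actions of the groups $G_{\hp}$. Their symplectic structures agree where $\hp$ lies in the open chamber.
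\end{lemma}

\begin{proof}
By the shifting trick, $P_\nu$ is the quotient of $\{\Psi_1\Psi_2=1\}$ by the action $\eta\mapsto(\eta,\eta^{\Psi_1})$. In each of the two constraint sets $\Phi_1$ is equivariant, and $\cS_M$ is the subset where $-\Phi_1\in\fa_+$. So $\cS_M$ meets every orbit, and the residual transformations are those with $\eta\in G_{\hp}$. For these $\eta^{\Psi_1}=\eta$, so the two residual actions coincide. Since $\cS_M$ is closed and $G$ is compact, both reductions carry the quotient topology of $\cS_M$. Over the open chamber, the strata of both are quotients of the same submanifolds of $\cS_M$. The two forms agree on these submanifolds, because $\beta$ vanishes on $\fa$.
\end{proof}

\subsection{An affine model and its degeneration}

Let $S$ be the torus whose characters are the elements of the root lattice in the span of $\sigma$. Let $C=\operatorname{Spec}\bigoplus_\kappa V_\kappa$, where $\kappa\in\bar\sigma$ runs over the root lattice and the multiplication is the Cartan product. We recall from \cite{VP} the structure of spectra of this kind. The orbits of the complex group correspond to the faces of the cone of weights, and $V_\kappa$ vanishes on an orbit unless $\kappa$ lies in its closed face. Every orbit contains a point at which all weight vectors other than the highest ones vanish. By the Iwasawa decomposition, so does every orbit of the compact group. Denote the open orbit by $C^\circ$.

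The group $H=G\times G\times S$ acts on $Y=D\times C$. The two copies of $G$ act on $D$ by $K\mapsto\eta_1K\eta_2^{-1}$, the second copy also acts on $C$, and $S$ acts on $V_\kappa$ by the character $\kappa$. In the first copy of $G$ we use the opposite positive roots. Let $\Gamma$ be the monoid of lattice points of $\cC$. By the Peter-Weyl theorem and (\ref{BZ}),
\[
\bC[Y]=\bigoplus_{\lambda,\kappa}V_\lambda^*\boxtimes(V_\lambda\otimes V_\kappa)=\bigoplus_{c\in\Gamma}W_c ,
\]
where $W_c$, $c=(\lambda,\kappa,t)$, is irreducible with highest weight $\wt(c)=(-\lambda,\mu,\kappa)$.

We need a known refinement. The space $(V_\lambda\otimes V_\kappa)^N$ embeds in $\bC[N]$, compatibly with products, as the span of the dual canonical basis vectors whose strings satisfy (\ref{BZ}) \cite[Section 3]{BZ}. The product of two such vectors is the one with the sum of the strings, plus vectors with lexicographically smaller strings \cite{Ca,Ma}. So the $W_c$ and their highest weight vectors $e_c$ can be chosen with
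\be
e_ce_{c'}\in e_{c+c'}+\sum_{c''\prec c+c'}\bC e_{c''}. \label{tri}
\ee
Here $c\prec c'$ means that either $\wt(c')-\wt(c)$ is a non-zero sum of positive roots of $H$, or the weights agree and the string of $c$ is lexicographically smaller. This partial order is translation invariant, and each element of $\Gamma$ has finitely many predecessors.

Choose generators $c_1,\dots,c_r$ of $\Gamma$ that include generators of the submonoids $\{(\lambda,0,0)\}$ and $\{(0,\kappa,0)\}$. Put $E=\bigoplus_iW_{c_i}^*$. The functions $z_i=e_{c_i}$ are coordinates on the span $\bC^r\subset E$ of the lowest weight vectors. This span contains the toric variety $Z=\operatorname{Spec}\bC[\Gamma]$.

\begin{lemma}\label{deg}
There is a closed $H$-stable subscheme $\cY\subset E\times\bC$, flat over $\bC$, whose fibres $Y_\tau$ have the following properties. One has $Y_1\cong Y$. For $\tau\ne0$, $Y_\tau=\delta(\tau)Y_1$, where $\delta(\tau)$ multiplies each summand of $E$ by a power of $\tau$. The fibre $Y_0$ is a normal variety, and $Y_0=H\cdot Z$.
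\end{lemma}

\begin{proof}
All components of $W_c\otimes W_{c'}$ other than the Cartan component have smaller highest weights. With (\ref{tri}) this gives $W_cW_{c'}\subset W_{c+c'}+\sum_{c''\prec c+c'}W_{c''}$, the leading part being the Cartan product. Let $R_0$ be $\bigoplus W_c$ with this leading product. It is the ring of torus invariants in $\bC[\Gamma]\otimes\bigoplus_\chi V_\chi$, where $\chi$ runs over the dominant weights of $H$. Hence it is a normal domain. The facts recalled from \cite{VP}, applied to the second factor, give $\operatorname{Spec}R_0=H\cdot Z$.

The ring $\bC[E]$ is $\Gamma$-graded and has natural homomorphisms $\pi$ to $\bC[Y]$ and $\pi_0$ onto $R_0$. For homogeneous $f$, $\pi(f)$ equals $\pi_0(f)$ plus lower terms. Choose a graded complement $\mathcal M$ of $\ker\pi_0$. By triangularity, $\pi$ maps $\mathcal M$ bijectively onto $\bC[Y]$, and so $Y$ embeds in $E$.

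Let $f_j$ be finitely many homogeneous generators of $\ker\pi_0$, of degrees $d_j$. There are $f_{jc}\in\mathcal M$ of degrees $c\prec d_j$ with $\pi(f_j-\sum_cf_{jc})=0$. Choose an integral linear form $\ell$ with $\ell(c)<\ell(d_j)$ for these finitely many pairs; a large multiple of the height of $\wt$ plus a suitable form in $t$ will do. Define $\cY$ by the equations
\[
f_j=\sum_c\tau^{\ell(d_j)-\ell(c)}f_{jc},
\]
and let $\delta(\tau)$ be $\tau^{\ell(c_i)}$ on $W_{c_i}^*$. Then $\delta(\tau)Y\subset Y_\tau$ for $\tau\ne0$, and $Y_0=\operatorname{Spec}R_0$. Induction along $\prec$ shows that $\mathcal M[\tau]$ spans $\bC[\cY]$. Since $\mathcal M$ restricts injectively to each $\delta(\tau)Y$, we conclude that $\bC[\cY]=\mathcal M[\tau]$ is free and that $Y_\tau=\delta(\tau)Y$. By flatness $\cY$ is the closure of its part over $\tau\ne0$, so it is $H$-stable.
\end{proof}

Give $E$ an $H$-invariant Hermitian product for which the summands are orthogonal and the $z_i$ are unitary coordinates on $\bC^r$. We use the form $\omega_E=\ri\sum d\bar z\wedge dz$, summed over unitary coordinates of $E$. From now on $\Phi=(\Phi_1,\Phi_2,\Phi_S)$ is its quadratic moment map.

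The torus $\bT$ with character lattice $\bZ\Gamma$ acts on $Z$ with the moment map $\psi(z)=\sum|z_i|^2c_i$. The maximal torus $T_H$ of $H$ acts through the homomorphism dual to $\wt$, and $\Phi|_Z=\wt\circ\psi$. As usual \cite[Chapter 4]{Fu}, $\psi$ maps the non-negative part of $Z$ homeomorphically onto $\cC$. This identifies $Z$ with $\cT(\cC)$, symplectically over the unimodular points. Put $Z^0=\psi^{-1}(\cC^\circ)$, where $\cC^\circ$ is the relative interior. Let $T'\subset\bT$ be the image of $T\times S$, with $T$ diagonal in $G\times G$. Its moment map is $\varpi\circ\psi$, where $\varpi(\lambda,\kappa,t)=(\mu-\lambda,\kappa)$.

\begin{lemma}\label{toric}
(a) The point $(0,\nu)$ lies in the relative interior of $\varpi(\cC)$. One has $\Delta_\nu^\circ=\Delta_\nu\cap\cC^\circ$, $\bT/T'=\bT_\nu$ and $\psi^{-1}(\Delta_\nu)/T'=\cT(\Delta_\nu)$. The points of $\Delta^\circ_\nu$ are regular.

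(b) $Z$ is the subset of $Y_0$ where $\Phi$ is dominant. A point $z\in Z$ is fixed by the commutator subgroup of the stabilizer $H_{\Phi(z)}$. If $Z$ is non-singular at $z$ and $\Phi(z)$ lies in the open chamber, then $Y_0$ is non-singular at $z$.
\end{lemma}

\begin{proof}
(a) For some $\lambda$ one has $V_{\lambda+\chi}\subset V_\lambda\otimes V_\kappa$ if and only if $\chi$ is a weight of $V_\kappa$. So $\varpi(\cC)$ is Weyl invariant in its first component, and it projects onto $\bar\sigma$. It has a relative interior point over $\nu\in\sigma$, and averaging over the Weyl group gives $(0,\nu)$. A linear map sends the relative interior of a convex set onto that of its image. Hence the slice $\Delta_\nu=\cC\cap\varpi^{-1}(0,\nu)$ meets $\cC^\circ$, which gives the first two equalities. The third holds because the smallest face of $\Delta_\nu$ through a point has the direction $\ker\varpi\cap\operatorname{span}F$, where $F$ is the smallest face of $\cC$ through it. Since $\cC$ contains $\fa_+\times\{0\}\times\{0\}$, both $\lambda$ and $\mu$ lie in the open chamber on $\cC^\circ$. This proves the last statement.

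(b) The element $\Phi(z)=\sum|z_i|^2\wt(c_i)$ is dominant. A root orthogonal to it is orthogonal to every $\wt(c_i)$ with $z_i\ne0$, which proves the second statement. If $\Phi(hz)$ is dominant, then $h\in H_{\Phi(z)}$, so $hz\in T_Hz\subset Z$. Near a point as in the last statement, $Y_0$ is the image of $H\times_{T_H}Z$ under a smooth embedding, because $\Phi$ recovers the coset $hT_H$ smoothly. A complex variety is non-singular wherever it is a smooth submanifold.
\end{proof}

Let $Y^\circ_\tau$ be the open subset of $Y_\tau$ where $\Phi_S\in\sigma$.

\begin{lemma}\label{model}
The map $\Phi$ is proper on the part of $\cY$ over $[0,1]$. For $\tau>0$, $Y^\circ_\tau=\delta(\tau)(D\times C^\circ)$. The reduction of $Y_1^\circ$ by $S$ at $\nu$ is isomorphic to $T^*G\times\cO$ as a Hamiltonian $G\times G$-manifold.
\end{lemma}

\begin{proof}
A subset of $E$ on which $\Phi$ and all $H$-invariant polynomials are bounded is itself bounded. Otherwise, rescaling an unbounded sequence would give a unit vector in the null cone with $\Phi=0$, contrary to the Kempf-Ness theorem \cite{KN}. Since $Y$ has a dense $H^\bC$-orbit, an invariant polynomial restricts to a Laurent polynomial in $\tau$ on $\cY\setminus Y_0$. It has no pole, because $Y_0$ lies in the closure of this set. This proves properness.

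We have $\Phi_S(y)=\sum|y_i|^2\kappa_i$, where $y_i\in W_{c_i}^*$ and $\kappa_i$ is the $\kappa$-component of $c_i$. On the open orbit all $y_i$ are non-zero, so $\Phi_S\in\sigma$. On any other orbit only the $\kappa_i$ in a proper face contribute. This proves the second statement.

For $s\in[0,1]$, embed $Y$ in $E$ by multiplying by $s$ those $y_i$ for which $c_i$ is of neither of the forms $(\lambda,0,0)$ and $(0,\kappa,0)$. The remaining $W_{c_i}$ generate $\bC[D]\otimes\bC[C]$, so all these maps are closed embeddings. Invariant polynomials become polynomials in $s$. As before, the pull-back of $\Phi$ is therefore proper on $[0,1]\times Y$, and $\Phi_S\in\sigma$ exactly on $D\times C^\circ$. On $[0,1]\times D\times C^\circ$, the flow along the kernel of the pull-back of $\omega_E$ is equivariant and preserves $\Phi$. So it exists for all $s$, and it suffices to treat $s=0$, where the symplectic structure is a product.

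The torus $S$ acts freely on $C^\circ$. Every point of $C$ is $G$-conjugate to a point of the toric variety of $\bar\sigma$, on which the moment maps of $G$ and $S$ coincide. Hence the reduction of $C^\circ$ at $\nu$ is a single $G$-orbit with moment image $\cO$. It covers the simply connected manifold $\cO$, and so equals it.

On $D$ the form is $d\alpha$, where $\alpha$ is a multiple of $d^c\rho$ for a $G\times G$-invariant function $\rho$, and the moment map is given by contraction with $\alpha$. The antiholomorphic map $K\mapsto K^\dagger$ preserves $\rho$ and fixes $e^\fp$. So $\alpha$ vanishes on $e^\fp$, and by invariance on every fibre $e^\fp k$. Thus $\alpha=\langle\Phi_1,dk\,k^{-1}\rangle$, and $K\mapsto(k,\Phi_1(K))$ is an equivariant symplectic map to $T^*G$ that preserves the moment maps. On each fibre it is a proper local diffeomorphism to the vector space $\fp$, so it is bijective.
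\end{proof}

\subsection{Passage to the limit}

The next lemma follows the method of \cite{HK}. Convergence is obtained by an argument of Kurdyka \cite{Ku}.

\begin{lemma}\label{flow}
There is a continuous, proper, $H$-equivariant surjection $\phi:Y_1^\circ\to Y_0^\circ$ that preserves $\Phi$ and has connected fibres. It is a symplectomorphism over the non-singular locus, and $\phi^{-1}(H\cdot Z^0)$ has full measure.
\end{lemma}

\begin{proof}
By flatness, $\cY$ is a manifold and $\tau$ is a submersion near every non-singular point of a fibre. At such points let $V$ be the shortest tangent vector with $d\tau(V)=1$. It is Hermitian orthogonal to the fibre, so over real $\tau$ it spans the kernel of $\omega_E$. Its flow is equivariant and preserves $\omega_E$ and $\Phi$. By Lemma \ref{model}, it defines symplectomorphisms $\phi_\tau:Y_1^\circ\to Y_\tau^\circ$ for $0<\tau\le1$.

Fix a compact semialgebraic set $A$ of values of $\Phi$ with $\Phi_S\in\sigma$. Let $v(\tau)$ be the maximum of $|V|$ on $Y_\tau\cap\Phi^{-1}(A)$. By semialgebraic choice, it is attained along a bounded semialgebraic curve $y(\tau)$ in $\cY$. For small $\tau$ this curve is $C^1$ with monotone coordinates, so it has finite length. Since $d\tau(y')=1$, we have $v\le|y'|$, and thus $\int_0^1v\,d\tau<\infty$. Therefore $\phi_\tau$ converges locally uniformly, as $\tau\to0$, to a continuous equivariant map $\phi$. It preserves $\Phi$ and hence is proper.

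Near a non-singular point of $Y_0^\circ$ the field $V$ is smooth. So exactly one trajectory ends at that point, and it extends back to $\tau=1$. Thus $\phi$ is a symplectomorphism over the non-singular locus. Its image is closed and dense, so it is surjective.

Let $n_0=\dim_\bC Y$. The semialgebraic set $H\cdot Z^0$ is dense in $Y_0$, so its complement has real dimension less than $2n_0$. The part of this complement over $A$ can therefore be covered by $O(\epsilon^{1-2n_0})$ balls of radius $\epsilon$. For small $\tau$, the map $\phi_\tau$ carries the $\phi$-preimage of this part into the concentric balls of radius $2\epsilon$. All $Y_\tau$ with $\tau\ne0$ have the same degree. By Wirtinger's formula, each such ball meets $Y_\tau$ in volume $O(\epsilon^{2n_0})$, uniformly in $\tau$. Since $\phi_\tau$ preserves volume, the preimage has volume $O(\epsilon)$, and so it is a null set.

By Lemma \ref{toric}, $H\cdot Z^0$ is non-singular, so the preimage of the non-singular locus is dense. By normality, a point of $Y_0^\circ$ has a decreasing basis of relatively compact open neighbourhoods whose non-singular parts $\mathcal U_j$ are connected. Its fibre is the intersection of the closures of the sets $\phi^{-1}(\mathcal U_j)$. These closures are nested, compact and connected, so the fibre is connected.
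\end{proof}

A set of full measure might still miss part of the one level at which we reduce, and we now exclude this. Let $\Sigma\subset Y_1^\circ$ be the symplectic cross section on which $\Phi$ lies in the open chamber, and put $\Sigma^0=\phi^{-1}(Z^0)$. Since $H\times_{T_H}\Sigma$ is open in $Y_1^\circ$, the open set $\Sigma^0\cong Z^0$ has full measure in $\Sigma$. Hence the kernel of $T\times S\to T'$ acts trivially on $\Sigma$, and $T'$ acts with the moment map $J=\varpi\circ\psi\circ\phi$. Let $\Sigma^f\supset\Sigma^0$ be the open set on which $T'$ acts freely.

\begin{lemma}\label{dense}
$\Sigma^0\cap J^{-1}(0,\nu)$ is dense in $\Sigma^f\cap J^{-1}(0,\nu)$.
\end{lemma}

\begin{proof}
The map $J$ is a submersion on $\Sigma^f$. Let $f\ge0$ be a continuous function of $\Phi$ with compact support in $\Sigma$. Let $I(w)$ and $I^0(w)$ be the fibre integrals over $J=w$ of $f$ times the Liouville measure, taken in $\Sigma^f$ and in $\Sigma^0$, respectively. By Fubini's theorem, $I=I^0$ almost everywhere. The function $I$ is lower semicontinuous, being an increasing limit of fibre integrals of compactly supported continuous densities. Up to a constant, $I^0(w)$ is the integral of $f\circ\wt$ over $\cC^\circ\cap\varpi^{-1}(w)$. By Lemma \ref{toric}(a) and dominated convergence, it is continuous at $(0,\nu)$. Hence $I(0,\nu)\le I^0(0,\nu)$. Since $f$ is arbitrary, the first set of the lemma has full measure in the second.
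\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas \ref{lin}, \ref{slice} and \ref{model}, we may replace $P_\nu$ by the reduction of $Y_1^\circ$ by $G\times S$ at $(0,\nu)$, with $G$ diagonal. This is the quotient of
\[
\cS=\{y\in Y_1^\circ\mid\Phi(y)=(-\hp,\hp,\nu),\ \hp\in\fa_+\}
\]
by the groups $G_{\hp}\times S$. By Lemma \ref{toric}(b), $\cS=\phi^{-1}(\psi^{-1}(\Delta_\nu))$, and the orbits of these groups in $\psi^{-1}(\Delta_\nu)$ are the orbits of $T'$. So $\phi$ descends to a continuous proper surjection
\[
\cR:P_\nu\to\psi^{-1}(\Delta_\nu)/T'=\cT(\Delta_\nu).
\]
Each fibre of $\cR$ is the image of a fibre of $\phi$, and so is connected. As $\cT(\Delta_\nu)$ is connected, so is $P_\nu$.

Over a regular point of $\Delta_\nu$ the cone $\cC$ is unimodular, and the stabilizer in $\bT$ meets $T'$ trivially. By Lemmas \ref{toric}(b) and \ref{flow}, $\phi:\Sigma\to Z$ is then an equivariant symplectomorphism over a neighbourhood of that point. Reducing by the free action of $T'$, we see that $\cR$ is a symplectomorphism over the regular points.

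It remains to prove that the open set $P^0_\nu$ is dense. A connected reduced space has a unique open stratum, which is connected and dense \cite[Theorem 5.9 and Remark 5.10]{SL}. This stratum meets $P^0_\nu$, so its isotropy type is that of the kernel of $T\times S\to T'$. It is a real-analytic manifold, on which the product of $\alpha^\vee(\hp)$ over all roots is analytic and not identically zero. So its points with $\hp$ in the open chamber are dense. Such a point has a representative in $\Sigma$ whose stabilizer contains the above kernel and is conjugate to it. These two compact groups are then equal, so the representative lies in $\Sigma^f$. By Lemma \ref{dense}, the point is in the closure of $P^0_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The identifications above preserve the $G\times G$-moment maps, and they give a map $\cS\to\cS_M$ that is equivariant under $T\times T$. On $\cS_M$ we have $K=e^{-\hp}g^{-1}$. Hence $L=(K^\dagger K)^{-1}=ge^{2\hp}g^{-1}$, and the constraint $\Lambda\Lambda^\dagger\sim e^{-2\nu}$ reads $e^{-\hp}ge^{\hp}\in Ge^{-\nu}G$.

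Since $T'$ is connected, $\bT\to\bT_\nu$ splits. The points $(\hp,t,1,\varphi)$ of $\Delta^\circ_\nu\times\bT_\nu$ therefore lift smoothly to $Z^0$, and then by $\phi^{-1}$ to $\cS$. Define $\theta(\hp,t,\varphi)$ as the value of $g$ at this lift. The element $(e^{-\ri\hq},1)\in T\times T$ sends $g$ to $ge^{\ri\hq}$. Its image in $\bT_\nu$ is $(e^{\ri\hq},1)$, because the first component of $\wt(c)$ is $-\lambda$. This gives the stated formula.
\end{proof}

\section{Discussion}

Two features of the spinless duality persist for arbitrary spin. A dense open part of the phase space is the full product of a torus with an open convex polyhedron, and the dual Lax matrix depends through a single right factor on the angles conjugate to the eigenvalues of $L$. Bijectivity onto the toric space does not persist, as Theorem \ref{T1} and Remark 3.2 show. The completion on which the dual flows exist for all times is the reduced phase space itself. For the Krichever-Zabrodin system it differs from the toric space exactly by the towers of spheres in Theorem \ref{T1}.

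The polyhedra also have the expected quantum meaning. If $\nu$ is in the root lattice, then by (\ref{BZ}) the number of lattice points of $\Delta_\nu$ over a dominant weight $\lambda$ is $\dim\operatorname{Hom}_G(V_\lambda,V_\lambda\otimes V_\nu)$. Traces of the quantum group analogues of these intertwiners give the Macdonald polynomials in the minimal case \cite{EK}.

Two questions remain open. The map of Theorem \ref{T3} depends on auxiliary choices, and we have no closed formula for the function $\theta$ of Theorem \ref{T4} comparable to (\ref{chain}). We have also shown only that the fibres of this map are compact and connected, and it would be of interest to determine their topology.

\end{document}
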